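\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark*}{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the energy scaling law for hanging drapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heavy elastic sheet, hung from an edge along which it is finely wrinkled, can reduce its
bending energy by coarsening the wrinkles or by spreading sideways. Bella and Kohn determined
how the resulting minimum energy scales with the physical parameters, in a F\"oppl-von K\'arm\'an
model with Poisson's ratio zero. We give a short, self-contained proof of their theorem. We first
observe that their formula, a minimum over competing mechanisms, is comparable to a single
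logarithm. One explicit deformation then gives the upper bound in every regime. For the lower bound
we test the strain against one explicit divergence-free stress field and apply Hardy's inequality.
This treats coarsening and spreading together, with no need to locate the height at which the sheet
spreads or to count generations of wrinkles.
\end{abstract}

\section{Introduction}

The subject of this paper is a thin rectangular sheet that hangs under its own weight from a
wrinkled upper edge. Fine wrinkles are expensive to maintain, so lower down the sheet tends either to
replace them by coarser ones or to get rid of them by becoming wider. Both changes are resisted by
the vertical tension or by the membrane stiffness. Bella and Kohn \cite{BK} found the energetic
outcome of this competition. They showed that the minimum energy is an explicit bulk term plus an
excess, and they determined the excess up to a universal factor. Our purpose is to prove their result
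by a simpler argument.

Cascades of wrinkles in stretched sheets are well documented in the physics literature
\cite{Dav,Huang,Van}. In particular, Vandeparre et al.\ \cite{Van} described a heavy curtain as a
hierarchy of ``wrinklons,'' with a wavelength that grows like the square root of the distance from
the top. On the mathematical side, self-similar cascades were used for blistering problems in
\cite{BCDM,JS}. For some related tensile problems even the prefactor of the excess energy has been
characterized \cite{Bella,Mar}; here we are concerned only with scaling.

The work closest to ours is \cite{BK} itself, and we know of no other proof of its theorem. The
upper bound there is the best of three families of deformations, each with its own variants. The lower
bound begins with a dichotomy, which produces a depth above which the sheet stays confined. It goes on
to show that the amplitude of the wrinkles must grow, and that each doubling of the amplitude has a
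definite cost; this last step builds on work of Kohn and Nguyen on floating sheets (see \cite{Kohn}).
A case analysis then assembles the pieces.

We proceed differently. An elementary comparison shows that the excess energy of \cite{BK} is of the
order of one logarithm, $\log(1+\min(L,\ell)/\lambda)$, times the energy of one generation of wrinkles.
Here $L$ is the length of the sheet, $\lambda$ is the length of the first generation, and $\ell$ is
the depth at which spreading becomes as cheap as one more generation. Since $\ell$ is explicit, it can
be built into a single test deformation for the upper bound and into a single test stress for the lower
bound. The test stress produces the logarithm as a boundary term. What remains is
estimated by the Cauchy-Schwarz and Hardy inequalities.

Several ingredients are borrowed. The splitting of the energy into bulk and excess comes from
\cite{BK}. So do the parts from which our deformation is made: the two-mode building block, the cutoff
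that releases the confinement, and the two choices of vertical displacement. Our contribution to the
upper bound is only to merge them into one formula. Test stresses generated by an Airy function are
classical. In the analysis of thin sheets they appear, for example, in Tobasco's dual problem for
wrinkled shells \cite{Tob}, and Olbermann \cite{Olb} integrates the membrane strain against a test function
to get a logarithmic lower bound for a disclination. What we believe to be new is the closed form of the
law, and the choice of an Airy function which, together with Hardy's inequality, replaces the
dichotomy and the doubling argument. No result of the papers just cited is used in our proofs.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:result} states the theorem.
In Section~\ref{sec:rescaling} we normalize the parameters and compare the two forms of the scaling law,
and in Section~\ref{sec:bulk} we subtract the bulk energy. The upper and lower bounds are proved in
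Sections~\ref{sec:ub} and~\ref{sec:lb}.
\bigskip

{\bf Notation.} We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\sim b$ if
$a\lesssim b\lesssim a$. The smaller of $a$ and $b$ is $a\wedge b$. A subscript after a comma is a partial
derivative. For matrices, $A:B=\sum_{i,j}A_{ij}B_{ij}$ and $|A|^2=A:A$.

\section{The model}\label{sec:model}

This section fixes the energy and the boundary condition, both of which are those of \cite{BK}.

The sheet has thickness $h>0$ and occupies $\Omega:=(-W,W)\times(-L,0)$. A deformation consists of an
in-plane displacement $u=(u_x,u_y)\in H^1(\Omega;\R^2)$ and an out-of-plane displacement
$\xi\in H^2(\Omega)$. Its energy is
\begin{equation}\label{energy}
E_h(u,\xi):=\iint_\Omega \Big|e(u)+\frac12\nabla\xi\otimes\nabla\xi\Big|^2+h^2|\nabla^2\xi|^2+\tau u_y
\ud x\ud y ,
\end{equation}
where $e(u):=(\nabla u+\nabla u^T)/2$ and $\tau>0$ measures the strength of gravity. The three terms
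account for stretching, bending, and weight. Along the top we impose wrinkles of period $w_0$ that
take up a fraction $\Delta>0$ of the width:
\begin{equation}\label{bdry}
\xi(x,0)=\xi_0(x):=\frac{w_0\sqrt\Delta}{\pi}\sin\frac{2\pi x}{w_0},\qquad
u_x(x,0)=-\frac12\int_0^x\xi_0'(z)^2\ud z,\qquad u_y(x,0)=0 .
\end{equation}
The other three sides are free. In \cite{BK} the ratio $W/w_0$ is an integer, but we shall not need this.

\section{The main result}\label{sec:result}

We now state the scaling law, both in its original form and in the form that we shall use. The excess
energy found in \cite{BK} is
\begin{multline}\label{epsilon}
\epsilon:=W\Delta\min\Bigg[h\sqrt{\tau L}\,
\log\left(w_0^{-2}\Big(\frac{hL}{\sqrt{\tau L}}\wedge 4W^2\Big)+1\right),\\
\inf_{l\in(0,L)}\left\{h\sqrt{\tau L}\,\log\Big(\frac{hl}{w_0^2\sqrt{\tau L}}+1\Big)+\frac{w_0^2\tau L}{l}
+W\Delta\min\Big(\frac Wl,\frac{W^3}{l^3}\Big)\right\}\Bigg].
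\end{multline}
For the second form we introduce a number $s$ and three lengths,
\begin{equation}\label{scales}
s:=\frac{h\sqrt{\tau L}}{2W\Delta},\qquad \lambda:=\frac{w_0^2\sqrt{\tau L}}{h},\qquad
\mu:=2W\min(s^{-1},s^{-1/3}),\qquad \ell:=\max(\lambda,\mu),
\end{equation}
and we put
\begin{equation}\label{epsstar}
\epsilon_*:=2W\Delta\,h\sqrt{\tau L}\,\log\Big(1+\frac{L\wedge\ell}{\lambda}\Big).
\end{equation}

\begin{theorem}\label{thm}
Suppose that
\begin{equation}\label{hyp}
\tau L\ge\Delta,\qquad h\Delta^{-1/2}\le w_0\le W .
\end{equation}
Then $\epsilon\sim\epsilon_*$, and there are universal constants $C_{UB}>C_{LB}>0$ such that
\begin{equation}\label{result}
-\frac1{12}\tau^2L^3(2W)+C_{LB}\,\epsilon\le\min E_h(u,\xi)\le-\frac1{12}\tau^2L^3(2W)+C_{UB}\,\epsilon ,
\end{equation}
the minimum being taken over all deformations that satisfy \eqref{bdry}.
\end{theorem}

\begin{remark*}
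Theorem~1 of \cite{BK} is \eqref{result} under the hypotheses $\tau L\ge4$ and
$h\Delta^{-1/2}\le w_0\le2c_wW$, with $c_w$ a small constant. These imply \eqref{hyp}, since the
compression factor $\Delta$ is at most $1$. That bound on $\Delta$ is tacit in \cite{BK}, where the
condition $\tau L\ge4$ is used after $\Delta$ has been scaled out, and some such bound is necessary. Indeed,
fix $W,L,\tau,w_0$, take $h=w_0\sqrt\Delta$, and let $\Delta\to\infty$. Then $\epsilon=O(\Delta^{3/2})$.
But $\xi_0$ is not affine, so by the Poincar\'e and trace inequalities the bending energy, and with it the
excess \eqref{delta} below, is at least a fixed multiple of $\Delta^2$.
\end{remark*}

The regimes can be read off from \eqref{epsstar}. When $L\le\lambda$ there is no room for
coarsening, and $\epsilon_*\sim W\Delta h^2Lw_0^{-2}$ is the cost of continuing the prescribed wrinkles
to the bottom. When $\lambda\le L\le\ell$, the logarithm counts the generations of a cascade that fills
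the sheet. When $L>\ell$, it counts the generations above depth $\ell$, where the confinement is
released. As in \cite{BK}, these descriptions refer to the test deformation; we make no claim about the shape
of a minimizer.

\section{The rescaling}\label{sec:rescaling}

In this section we remove the parameters $W$ and $\Delta$, and then show that $\epsilon\sim\epsilon_*$.

Replace $u$ and $\xi$ by $(2W\Delta)^{-1}u(2Wx,2Wy)$ and $(2W\sqrt\Delta)^{-1}\xi(2Wx,2Wy)$. This gives
a problem of the same form with $W=1/2$ and $\Delta=1$, in which $h,L,w_0,\tau$ have become
\[
\frac{h}{2W\sqrt\Delta},\qquad\frac{L}{2W},\qquad\frac{w_0}{2W},\qquad\frac{2W\tau}{\Delta}.
\]
The energy, the bulk term $\tau^2L^3(2W)/12$, $\epsilon$, and $\epsilon_*$ are all divided by
$(2W\Delta)^2$. The lengths $\lambda,\mu,\ell$ are divided by $2W$, while $s$ and the hypotheses \eqref{hyp}
are unchanged. So from now on $W=1/2$ and $\Delta=1$. We write $T:=\tau L$ and $I:=(-1/2,1/2)$.
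Then $T\ge1$ and $h\le w_0\le1/2$, and \eqref{scales} gives
\begin{equation}\label{rel}
s=h\sqrt T,\qquad Tw_0^2=s\lambda,\qquad \frac{h^2}{w_0^2}=\frac s\lambda\le1,\qquad
\max(\mu,\mu^3)=\frac1s .
\end{equation}
Setting $G(l):=s\log(1+l/\lambda)$, we have $\epsilon_*=G(L\wedge\ell)$.

\begin{lemma}\label{lem:closed}
We have $\epsilon\sim\epsilon_*$.
\end{lemma}

\begin{proof}
Put $\Lambda:=\lambda/w_0^2=T/s$ and $R(l):=s\lambda/l+\min(l^{-1},l^{-3})$. By \eqref{epsilon} and
\eqref{rel},
\[
\epsilon\sim M:=\min\Big[G(L\wedge\Lambda),\ \inf_{0<l<L}\big(G(l)+R(l)\big)\Big].
\]
Note that $\ell\le\Lambda$, because $w_0\le1$ and $\mu\le1/s\le T/s$. The two terms of $R$ are
decreasing and take the value $s$ at $\lambda$ and at $\mu$ respectively, so $s\le R(\ell)\le2s$.

If $L\le\ell$, then $M\le G(L)=\epsilon_*$. If $L>\ell$, then $M\le G(\ell)+2s\lesssim\epsilon_*$, since
$G(\ell)\ge s\log2$.

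Conversely, $G(L\wedge\Lambda)\ge\epsilon_*$, and $G(l)\ge\epsilon_*$ for $l\ge\ell$. For $l\le\ell$
we use that $lR(l)$ is nonincreasing. This gives $R(l)\ge s\ell/l\ge s\log(\ell/l)\ge G(\ell)-G(l)$, so
$G(l)+R(l)\ge\epsilon_*$. Hence $M\ge\epsilon_*$.
\end{proof}

\section{The bulk energy}\label{sec:bulk}

Here we complete a square, as in \cite{BK}, to write the excess energy as a sum of nonnegative terms.

Let $f(y):=\tau(y^2+2Ly)/4$, so that $f'=\tau(y+L)/2$ and $\iint_\Omega (f')^2=\tau^2L^3/12$. Since
$u_y(x,0)=0$ and $f'(-L)=0$, integration by parts gives $\iint_\Omega\tau u_y=-2\iint_\Omega f'u_{y,y}$.
Moreover
\[
\big(u_{y,y}+\tfrac12\xi_{,y}^2\big)^2-2f'u_{y,y}
=\big(u_{y,y}-f'+\tfrac12\xi_{,y}^2\big)^2+f'\xi_{,y}^2-(f')^2 .
\]
It is convenient to measure depth from a point at distance $\lambda$ above the sheet. We therefore use the
coordinates $(x,t)$, with $t:=\lambda-y$, on $U:=I\times(\lambda,\lambda+L)$. We keep the name $\xi$, and set
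\[
v=(v_1,v_2):=(u_x,\,f-u_y),\qquad S:=e(v)+\tfrac12\nabla\xi\otimes\nabla\xi,\qquad
p(t):=\tfrac\tau2(\lambda+L-t),
\]
with derivatives now taken in $(x,t)$. The reflection changes only the sign of the off-diagonal strain.
Thus the excess energy is
\begin{equation}\label{delta}
\delta:=E_h(u,\xi)+\frac1{12}\tau^2L^3=\iint_U|S|^2+p\,\xi_{,t}^2+h^2|\nabla^2\xi|^2\ud x\ud t ,
\end{equation}
and the boundary condition reads
\begin{equation}\label{top}
\xi(x,\lambda)=\xi_0(x),\qquad v_1(x,\lambda)=-\frac12\int_0^x\xi_0'(z)^2\ud z,\qquad v_2(x,\lambda)=0 .
\end{equation}
The tension $p$ satisfies $0\le p\le T/2$ everywhere, and $p\ge T/4$ on the upper half
$U^+:=I\times(\lambda,\lambda+L/2)$. In particular
\begin{equation}\label{apriori}
\iint_U|S|^2\le\delta,\qquad\iint_{U^+}\xi_{,t}^2\le\frac{4\delta}T,\qquad
\iint_U|\nabla^2\xi|^2\le\frac\delta{h^2}.
\end{equation}

The minimum of $\delta$ is attained, by the direct method. Along a minimizing sequence \eqref{top} and
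\eqref{apriori} bound $\xi$ in $H^2$, so a subsequence of the gradients converges in $L^4$. Korn's inequality
then bounds $v$ in $H^1$, and \eqref{delta} is lower semicontinuous. In view of Lemma~\ref{lem:closed}, it
remains to prove that $\min\delta\sim\epsilon_*$.

\section{The upper bound}\label{sec:ub}

In this section we exhibit a deformation with $\delta\lesssim\epsilon_*$. It is a self-similar cascade,
cut off between the depths $t=\ell$ and $t=2\ell$. If the sheet ends before the cutoff is reached, or
within the first generation, the same formula applies.

\subsection{The cascade}

Fix a smooth function $\theta:[1,4]\to[0,\pi/2]$ that equals $0$ near $1$ and $\pi/2$ near $4$. For
$X\in\R$ and $1\le r\le4$ let
\[
Z(X,r):=\frac1\pi\Big(\cos\theta(r)\,\sin2\pi X+2\sin\theta(r)\,\sin\pi X\Big).
\]
Near $r=1$ this is $\frac1\pi\sin2\pi X$, and near $r=4$ it is $\frac2\pi\sin\pi X$. Hence the rule
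$Z(2X,4r)=2Z(X,r)$ extends $Z$ to a smooth function on $\R\times[1,\infty)$. The function
\[
V(X,r):=\int_0^X\Big(1-\frac12Z_{,X}^2(z,r)\Big)\ud z
\]
obeys the same rule. For $1\le r\le4$ the mean of $\frac12Z_{,X}^2$ over a period is
$\cos^2\theta+\sin^2\theta=1$, so $V$, like $Z$, is $2$-periodic in $X$ there. The derivatives of $Z$
and $V$ of order at most two are therefore bounded on $\R\times[1,4]$, and the scaling rule gives
\begin{equation}\label{symbol}
|\partial_X^i\partial_r^jZ|+|\partial_X^i\partial_r^jV|\lesssim r^{(1-i)/2-j}\qquad
\text{for } r\ge1,\ i+j\le2 .
\end{equation}

\subsection{The deformation and its energy}

Fix a smooth function $\chi_0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put
$\chi(t):=\chi_0(t/\ell)$. Let $\kappa:=1$ if $\ell\ge1$, and $\kappa:=0$ otherwise. We define
\begin{equation}\label{ansatz}
\xi:=\chi\,w_0Z\Big(\frac x{w_0},\frac t\lambda\Big),\qquad
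q:=\chi^2w_0V\Big(\frac x{w_0},\frac t\lambda\Big),\qquad
v_1:=q-x\chi^2,\qquad v_2:=\frac\kappa2\,x^2(\chi^2)' .
\end{equation}
Since $\ell\ge\lambda$, we have $\chi(\lambda)=1$ and $\chi'(\lambda)=0$, so \eqref{top} holds. The strain is
\begin{equation}\label{strain}
S_{11}=0,\qquad 2S_{12}=q_{,t}+\xi_{,x}\xi_{,t}-(1-\kappa)\,x\,(\chi^2)',\qquad
2S_{22}=\xi_{,t}^2+\kappa\,x^2(\chi^2)'' .
\end{equation}

The local wavelength is of order $w:=w_0\sqrt{t/\lambda}$. By \eqref{rel},
\begin{equation}\label{balance}
\frac{Tw^2}{t^2}=\frac{h^2}{w^2}=\frac st\le1 ,
\end{equation}
and in particular $w\le t$. From \eqref{symbol} and $|\chi^{(j)}|\lesssim t^{-j}$ we get
$|\partial_x^i\partial_t^j\xi|+|\partial_x^i\partial_t^jq|\lesssim w^{1-i}t^{-j}$ for $i+j\le2$. Thus
\[
|\xi_{,x}|\lesssim1,\qquad|\xi_{,t}|+|q_{,t}|\lesssim\frac wt\le1,\qquad|\nabla^2\xi|\lesssim\frac1w .
\]
The terms of \eqref{strain} that contain $\kappa$ vanish unless $\ell\le t\le2\ell$. There, by the choice of
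$\kappa$, their squares are $\lesssim\min(\ell^{-2},\ell^{-4})$. Since $\ell\ge\mu$, this is at most
$s/\ell\le2s/t$. Using $T\ge1$ and \eqref{balance}, we conclude that
\[
|S|^2+p\,\xi_{,t}^2+h^2|\nabla^2\xi|^2\lesssim\frac{Tw^2}{t^2}+\frac{h^2}{w^2}+\frac st=\frac{3s}t .
\]
The left side vanishes for $t\ge2\ell$. Therefore, as $2z\le(1+z)^2$,
\[
\delta\lesssim s\int_\lambda^{(\lambda+L)\wedge2\ell}\frac{\ud t}t
=s\log\min\Big(1+\frac L\lambda,\frac{2\ell}\lambda\Big)\le2\epsilon_* .
\]
This is the upper bound in Theorem~\ref{thm}.

\section{The lower bound}\label{sec:lb}

Throughout this section $(v,\xi)\in H^1(U;\R^2)\times H^2(U)$ is an arbitrary deformation satisfying
\eqref{top}. We shall deduce from \eqref{apriori} that $\delta\gtrsim\epsilon_*$.

\subsection{The idea of the proof}

There are two estimates. The first says that the sheet must pay for the first generation of wrinkles, or for
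as much of it as fits. It is a trace inequality, and does not involve $v$.

The second supplies the logarithm. If the sheet stayed confined, $\int_I\xi_{,x}^2\ud x$ would be of order one
at every depth, so the integral of $\xi_{,x}^2/t$ would be logarithmically large. On the other hand, this
integral is essentially bounded by $\|\xi/t\|_{L^2}\|\xi_{,xx}\|_{L^2}$, which Hardy's inequality controls by the energy.
We cannot assume confinement, so we use the weight $1/t$ as the horizontal component of a divergence-free stress
that exerts no force on the free sides. Testing the strain against this stress eliminates $v$. The
error is governed by the $L^2$ norm of the stress, which is small enough down to depth $\mu$.

\subsection{The energy of the first generation}

\begin{lemma}\label{lem:first}
We have $\delta\gtrsim s\min(L/\lambda,1)$.
\end{lemma}

\begin{proof}
Let $d:=w_0/2\le1/4$. For $\varphi\in H^2(I)$ and $x\in J:=(-1/4,1/4)$ consider the second difference
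\[
D\varphi(x):=\varphi(x+d)-2\varphi(x)+\varphi(x-d)=\int_{-d}^d(d-|z|)\,\varphi''(x+z)\ud z .
\]
The two expressions show that $\|D\varphi\|_{L^2(J)}$ is bounded both by $4\|\varphi\|_{L^2(I)}$ and by
$d^2\|\varphi''\|_{L^2(I)}$. Now $D\xi_0=-4\xi_0$, and whole periods of $\xi_0$ cover at least half of $J$.
Splitting $\xi_0=(\xi_0-\xi(\cdot,t))+\xi(\cdot,t)$, we obtain for almost every $t$
\[
w_0^2\lesssim\|D\xi_0\|_{L^2(J)}^2\lesssim
\|\xi(\cdot,t)-\xi_0\|_{L^2(I)}^2+w_0^4\,\|\xi_{,xx}(\cdot,t)\|_{L^2(I)}^2 .
\]
Let $m:=(L\wedge\lambda)/2$. For $\lambda<t<\lambda+m$ the first term on the right is at most
$m\iint_{U^+}\xi_{,t}^2$. We average over these $t$, divide by $w_0^2$, and use \eqref{apriori} and
\eqref{rel}:
\[
1\lesssim\frac{m\delta}{Tw_0^2}+\frac{w_0^2\delta}{mh^2}
=\frac\delta s\Big(\frac m\lambda+\frac\lambda m\Big)\le\frac{2\lambda\delta}{sm}. \qedhere
\]
\end{proof}

\subsection{The energy of the cascade}

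\begin{lemma}\label{lem:log}
Let $b:=\mu\wedge(L/2)$. If $b>\lambda$, then $s\log(b/\lambda)\lesssim s+\delta$.
\end{lemma}

\begin{proof}
All double integrals and $L^2$ norms in this proof are over $I\times(\lambda,b)$, which is contained in $U^+$.
We use the Airy function $\psi(x)g(t)$, where
\[
\psi(x):=\cos^2\pi x,\qquad g(t):=\int_t^b\log\frac br\ud r .
\]
Here $g'=-\log(b/t)$, $g''=1/t$, and $0\le g\le b$. The associated stress is
\[
\sigma:=\begin{pmatrix}\psi g''&-\psi'g'\\-\psi'g'&\psi''g\end{pmatrix}.
\]
It is divergence-free. Its normal component vanishes at $x=\pm1/2$, where $\psi=\psi'=0$, and at $t=b$, where
$g=g'=0$. So the divergence theorem leaves only a term at $t=\lambda$, which we evaluate using \eqref{top}:
\[
\iint\sigma:e(v)=g'(\lambda)\int_I\psi'(x)\,v_1(x,\lambda)\ud x
=-\frac12\log\frac b\lambda\,\int_I\psi\,(\xi_0')^2\ud x .
\]
Since $\frac12(\xi_0')^2=1+\cos(4\pi x/w_0)$, an integration by parts shows that
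$\frac12\int_I\psi\,(\xi_0')^2\ge\frac12-\frac{w_0}{4\pi}\int_I|\psi'|\ge\frac13$. Substituting
$e(v)=S-\frac12\nabla\xi\otimes\nabla\xi$, we arrive at
\begin{equation}\label{key}
\frac13\log\frac b\lambda\le\|\sigma\|\,\|S\|+\frac12\iint\nabla\xi\cdot\sigma\nabla\xi .
\end{equation}
We claim that both terms on the right are $\lesssim(s+\delta)/s$.

For the first, we note that $\int_0^b\log^2(b/t)\ud t=2b$, and recall from \eqref{rel} that $\lambda\ge s$ and
$\max(b,b^3)\le1/s$. Hence
\[
\|\sigma\|^2\lesssim\int_\lambda^b(g'')^2+(g')^2+g^2\ud t\lesssim\frac1\lambda+b+b^3\le\frac3s ,
\]
and so $\|\sigma\|\,\|S\|\lesssim\sqrt{\delta/s}\le(s+\delta)/s$.

For the second, we have $(\psi')^2\le4\pi^2\psi$, and $(g')^2\le b/t$ because $\log z\le\sqrt z$. Young's
inequality for the mixed term then gives the pointwise bound
\[
\nabla\xi\cdot\sigma\nabla\xi=\frac\psi t\,\xi_{,x}^2-2\psi'g'\xi_{,x}\xi_{,t}+\psi''g\,\xi_{,t}^2
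\lesssim\frac\psi t\,\xi_{,x}^2+b\,\xi_{,t}^2 .
\]
For fixed $t$, integration by parts yields
$\int_I\psi\,\xi_{,x}^2=-\int_I\psi\,\xi\,\xi_{,xx}+\frac12\int_I\psi''\xi^2$. Since $1/t\le b/t^2$, it
follows that
\begin{equation}\label{quad}
\iint\nabla\xi\cdot\sigma\nabla\xi\lesssim\|\xi/t\|\,\|\xi_{,xx}\|+b\,\|\xi/t\|^2+b\,\|\xi_{,t}\|^2 .
\end{equation}
It remains to bound $\|\xi/t\|$, and this is Hardy's inequality. Integrating by parts in $t$ and discarding
the negative boundary term at $t=b$,
\[
\|\xi/t\|^2\le\frac1\lambda\int_I\xi_0^2\ud x+2\iint\frac\xi t\,\xi_{,t}
\le\frac{w_0^2}\lambda+\frac12\|\xi/t\|^2+2\|\xi_{,t}\|^2 .
\]
As $w_0^2/\lambda=s/T$, this and \eqref{apriori} give $\|\xi/t\|^2+\|\xi_{,t}\|^2\lesssim(s+\delta)/T$.
Also $\|\xi_{,xx}\|^2\le\delta/h^2$. So the right side of \eqref{quad} is at most a constant times
\[
\frac{s+\delta}{h\sqrt T}+\frac{b\,(s+\delta)}T\le\frac{2(s+\delta)}s ,
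\]
where we used $h\sqrt T=s$, $b\le1/s$, and $T\ge1$. This proves the claim, and the lemma follows from
\eqref{key}.
\end{proof}

\subsection{The lower bound half of Theorem~\ref{thm}}

If $L\le\lambda$, then $\epsilon_*\le sL/\lambda\lesssim\delta$ by Lemma~\ref{lem:first}. If $L>\lambda$,
the same lemma gives $s\lesssim\delta$. Since $L\wedge\ell\le\max(\lambda,2b)$, Lemma~\ref{lem:log} then
shows that
\[
\epsilon_*\le s\log3+s\log\max(1,b/\lambda)\lesssim s+\delta\lesssim\delta .
\]
Together with Section~\ref{sec:ub} and Lemma~\ref{lem:closed}, this proves Theorem~\ref{thm}. \qed

\end{document}
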